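\documentclass[11pt,letterpaper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[skip=0.75\baselineskip,indent=0pt]{parskip}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\arxivref}[1]{\href{https://arxiv.org/abs/#1}{arXiv:#1}}
\title{Superlinear Isosceles-Free Sets in Dimensions Three and Higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent For every $d\ge3$, we construct $n^{2-\delta_d-o(1)}$ points in the $d$-dimensional grid of side $n$ that span no isosceles triangle, degenerate or not, where $\delta_3=1/3$ and $\delta_d\le2^{2-d}$. The upper bound is $O(n^2)$, and the best previous lower bound was linear. Thus the power gain that Erd\H{o}s suggested for the square grid occurs in every higher dimension. It already occurs in an $n\times n\times n^{\varepsilon}$ box. The square grid itself remains open.
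\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $I_n=\{0,1,\ldots,n-1\}$. Call a subset of Euclidean space \emph{isosceles-free} if none of its points is equidistant from two others. In particular, it contains no three-term arithmetic progression. Write $F_d(n)$ for the maximum size of an isosceles-free subset of $I_n^d$. The squared distances from one point of such a set are distinct nonnegative integers below $dn^2$, so $F_d(n)\le dn^2$. Put
\[
 \delta_d=\frac{3}{2^d+1}\quad\text{for odd }d,
 \qquad
 \delta_d=\frac{4}{2^d}\quad\text{for even }d.
\]

\begin{theorem}\label{thm:main}
For every $d\ge3$ there is a constant $C_d>0$ such that, for all $n\ge1$,
\[
 F_d(n)\ge n^{2-\delta_d}\exp\bigl(-C_d\sqrt{\log n}\bigr).
\]
\end{theorem}

For $d=3,4,5,6,7$ the exponents are $5/3$, $7/4$, $21/11$, $31/16$ and $85/43$. Since $\delta_d\le2^{2-d}$, the theorem determines the growth exponent of $F_d(n)$ up to an error that is exponentially small in $d$.

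The problem goes back to a question of Riddell, recorded by Erd\H{o}s~\cite{erdos} in 1973, on the largest isosceles-free subset that every $m$-point set must contain. Erd\H{o}s proposed the square lattice as a candidate for the worst case. He expected $F_2(n)\gg n$ and raised the possibility that $F_2(n)\ge n^{1+\varepsilon}$ for some $\varepsilon>0$. The grid problem reappeared in work of Ellenberg and Jain~\cite{ellenbergjain} on ordinal embedding, and it is discussed in Green's list~\cite{green}.

Charton, Ellenberg, Wagner and Williamson~\cite{patternboost} proved $F_2(n)\gg n/\sqrt{\log n}$ by random deletion, and their computations point towards linear growth. Song~\cite{song} gained a factor $\sqrt{\log\log n}$. Korsky~\cite{korsky} then proved the lower bound in
\[
 n\ll F_2(n)\ll n^2\exp\!\left(-\frac{c\log n}{\log\log n}\right),
\]
where $c>0$ is absolute and the upper bound is due to Croot, Mao, Pohoata, Sheffer and Yip~\cite{croot}. For Riddell's question, Lee, Pohoata and Zhu~\cite{lpz} found planar sets of $m$ points whose isosceles-free subsets have size $O(m^{1-\eta})$ for a fixed $\eta>0$.

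For $d\ge3$ we know of no earlier bound better than $F_d(n)\ge F_2(n)\gg n$. Extra dimensions do not help the deletion method. By the Cauchy--Schwarz inequality, a random triple in $I_n^d$ is isosceles with probability $\gg_d n^{-2}$, so that method stops at order $n$. Theorem~\ref{thm:main} shows that it misses almost a full power of $n$ when $d$ is large. The theorem also shows that the cubic grid with $m$ points has an isosceles-free subset of size $m^{5/9-o(1)}$. Hence either $F_2(n)\ge n^{10/9-o(1)}$, or the cubic grid is not extremal for Riddell's question in space.

We do not settle Erd\H{o}s's question for the square grid, and we do not show that $F_2(n)/n$ is unbounded. Section~\ref{sec:limits} explains why our construction cannot do so. Our second theorem shows that a very thin third dimension is enough for a power gain.

\begin{theorem}\label{thm:thin}
For every $\varepsilon>0$ there is a constant $c_\varepsilon>0$ with the following property. For all integers $n$ and $h$ with $1\le h\le\sqrt n$, the box $I_n^2\times I_h$ contains an isosceles-free set of at least $c_\varepsilon hn^{1-\varepsilon}$ points, all in one plane.
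\end{theorem}

The box has $h$ layers, so no isosceles-free subset exceeds $hF_2(n)$ points. Theorem~\ref{thm:thin} is therefore sharp if $F_2(n)=n^{1+o(1)}$. With $h=\lfloor\sqrt n\rfloor$, it gives a planar isosceles-free set of $n^{3/2-o(1)}$ points whose squared distances are integers of size $O(n^2)$. A proof of $F_2(n)\ll n^{3/2-c}$ would have to use more than these two properties of the grid.

Our starting point is the idea in~\cite{korsky} of working modulo a prime on a line, where the isosceles equation factors, and then applying Behrend's construction~\cite{behrend}. In $\Z^2$, suppressing the perpendicular direction modulo $q$ stretches that direction by a factor $q$. In higher dimensions we can suppress directions by making their \emph{squared} lengths divisible by $q$, which stretches each only by $\sqrt q$. We do this once for every coordinate. Fixed rectangular lattices have been used before to exclude special configurations; see~\cite{grayzel}. Here the lattice varies with $n$.

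\section{Proof of the superlinear lower bound}
\label{sec:proof}

We take a Cartesian product of progression-free sets along pairwise orthogonal integer vectors. Their squared lengths are chosen so that reduction modulo successive primes isolates one coordinate at a time. The first two lemmas show that such a product is isosceles-free. The other two supply the primes and the vectors.

A set of integers is \emph{progression-free} if $y+z=2x$ holds for its elements only when $y=z$. Behrend~\cite{behrend} proved that, for an absolute constant $C$ and every $N\ge1$, the set $I_N$ has a progression-free subset of size at least $N\exp(-C\sqrt{\log N})$. Call $X\subset\Z$ \emph{isosceles-free modulo $q$} if, for $x,y,z\in X$,
\[
 (y-z)(y+z-2x)\equiv0\pmod q\quad\Longrightarrow\quad y=z.
\]
We write $\omega(q)$ for the number of prime factors of $q$.

\begin{lemma}\label{lem:residues}
For every odd squarefree $q$, there is a set $X\subset I_q$ that is isosceles-free modulo $q$ and satisfies
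\[
 |X|\ge q\exp\bigl(-(C+1)\sqrt{\omega(q)\log q}\bigr).
\]
\end{lemma}

\begin{proof}
For each prime $p\mid q$, take a progression-free set $B_p\subset\{0,\ldots,(p-1)/2\}$ with
\[
 |B_p|\ge\frac p2\exp\bigl(-C\sqrt{\log p}\bigr)\ge p\exp\bigl(-(C+1)\sqrt{\log p}\bigr).
\]
For $x,y,z\in B_p$, both $y-z$ and $y+z-2x$ have absolute value less than $p$. If $p$ divides their product, one of them is zero, and in either case $y=z$.

Let $X$ consist of the elements of $I_q$ whose residue modulo $p$ lies in $B_p$ for every $p\mid q$. If $x,y,z\in X$ satisfy the congruence modulo $q$, then $y\equiv z$ modulo every $p\mid q$, so $y=z$. The Chinese remainder theorem gives $|X|=\prod_{p\mid q}|B_p|$. Finally, $\sum_{p\mid q}\sqrt{\log p}\le\sqrt{\omega(q)\log q}$ by the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem:product}
Let $e_1,\ldots,e_r$ be pairwise orthogonal vectors with $\lVert e_j\rVert_2^2=\lambda a_j$, where $\lambda>0$ and the $a_j$ are positive integers. For each $j<r$, let $q_j$ be coprime to $a_j$ and divide each of $a_{j+1},\ldots,a_r$, and let $X_j$ be isosceles-free modulo $q_j$. Let $X_r$ be progression-free. Then
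\[
 A=\{x_1e_1+\cdots+x_re_r:x_j\in X_j\text{ for all }j\}
\]
is isosceles-free and has $|X_1|\cdots|X_r|$ points.
\end{lemma}

\begin{proof}
The count follows from the linear independence of the $e_j$. Suppose that $\sum x_ie_i$ is equidistant from two distinct points $\sum y_ie_i$ and $\sum z_ie_i$, with all three in $A$. Subtracting the squared distances and dividing by $\lambda$ gives
\begin{equation}\label{eq:isosceles}
 \sum_{i=1}^r a_i(y_i-z_i)(y_i+z_i-2x_i)=0.
\end{equation}
Let $j$ be the least index with $y_j\ne z_j$. The terms with $i<j$ vanish. If $j=r$, then \eqref{eq:isosceles} gives $y_r+z_r=2x_r$, which is impossible in $X_r$. If $j<r$, then $q_j$ divides every term with $i>j$. Since $a_j$ is invertible modulo $q_j$, we obtain $(y_j-z_j)(y_j+z_j-2x_j)\equiv0\pmod{q_j}$, which is impossible in $X_j$.
\end{proof}

Call a finite set of primes \emph{compatible} if each of them is congruent to $1$ modulo $4$ and is a square modulo each of the others. To find such sets we use Heath-Brown's quadratic large sieve~\cite[Theorem 1]{heathbrown}. For all $M,N\ge1$, all $\eta>0$ and all complex numbers $b_\ell$, it states that
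\begin{equation}\label{eq:sieve}
 \sideset{}{^*}\sum_{m\le M}\Biggl|\,\sideset{}{^*}\sum_{\ell\le N}b_\ell\left(\frac{\ell}{m}\right)\Biggr|^2
 \ll_\eta(MN)^\eta(M+N)\sideset{}{^*}\sum_{\ell\le N}|b_\ell|^2,
\end{equation}
where the starred sums run over positive odd squarefree integers.

\begin{lemma}\label{lem:primes}
Fix $\gamma_1,\ldots,\gamma_k>0$. For every sufficiently large $t$, there are distinct primes $q_1,\ldots,q_k$ that form a compatible set and satisfy $t^{\gamma_j}\le q_j\le2t^{\gamma_j}$ for all $j$.
\end{lemma}

\begin{proof}
Reorder the exponents so that $\gamma_1\ge\cdots\ge\gamma_k$. Implied constants may depend on them. Initially, let $T_j$ be the set of primes congruent to $1$ modulo $4$ in $[t^{\gamma_j},2t^{\gamma_j}]$. By the prime number theorem in arithmetic progressions,
\begin{equation}\label{eq:many}
 |T_j|\gg t^{\gamma_j}/\log t.
\end{equation}
We choose the primes in order. At each step the remaining sets shrink by a factor of at most four, so \eqref{eq:many} continues to hold.

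Suppose that $q_1,\ldots,q_{i-1}$ have been chosen. For $j>i$, call $p\in T_i$ \emph{bad for $j$} if fewer than a quarter of the elements of $T_j$ are nonzero squares modulo $p$. At most one element of $T_j$ is divisible by $p$. Thus, for large $t$, a bad prime satisfies
\[
 \Biggl|\sum_{\ell\in T_j}\left(\frac{\ell}{p}\right)\Biggr|\ge\frac{|T_j|}{2}-1\ge\frac{|T_j|}{4}.
\]
Apply \eqref{eq:sieve} to the indicator function of $T_j$, with $M=N=2t^{\gamma_i}$ and $\eta=\gamma_k/(4\gamma_1)$. The number of primes that are bad for $j$ is
\[
 \ll\frac{t^{\gamma_i+\gamma_k/2}}{|T_j|}\ll t^{\gamma_i-\gamma_k/2}\log t=o(|T_i|).
\]
We can therefore choose $q_i\in T_i$ that is bad for no $j>i$. In each later set $T_j$, retain only the nonzero squares modulo $q_i$.

The primes obtained are distinct, and $q_j$ is a square modulo $q_i$ whenever $i<j$. Quadratic reciprocity gives the same conclusion for $i>j$.
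\end{proof}

The next proof uses the standard gluing construction for lattices~\cite[Chapter 4]{conwaysloane}. Recall that a lattice in $\R^d$ is \emph{unimodular} if its inner products are integers and its covolume is one. We need two classical facts, both found in~\cite[Chapters IV and V]{serre}. First, each dimension has only finitely many unimodular lattices up to isometry. Second, every unimodular lattice in $\R^d$ embeds isometrically in $\Q^d$. Indeed, its quadratic form is positive definite, has determinant one, and has trivial Hasse invariant at every odd prime. The product formula makes the invariant at $2$ trivial as well, so the Hasse--Minkowski theorem identifies the form over $\Q$ with a sum of $d$ squares.

Clearing denominators in these finitely many embeddings gives a positive integer $K_d$ such that, for every unimodular $\Lambda\subset\R^d$, the dilate $K_d\Lambda$ embeds isometrically in $\Z^d$.

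\begin{lemma}\label{lem:frame}
Let $a_1,\ldots,a_d$ be squarefree positive integers whose prime factors all lie in one compatible set. If $a_1\cdots a_d$ is a square, then there are pairwise orthogonal vectors $e_1,\ldots,e_d\in\Z^d$ with $\lVert e_j\rVert_2^2=K_d^2a_j$.
\end{lemma}

\begin{proof}
Choose pairwise orthogonal $f_1,\ldots,f_d\in\R^d$ with $\lVert f_j\rVert_2^2=a_j$, and let $L$ be the lattice they generate. It suffices to find a unimodular lattice containing $L$.

Each prime $q$ dividing $a_1\cdots a_d$ divides an even number $2k_q$ of the $a_j$. Split the corresponding indices into $k_q$ pairs. For a pair $\{i,j\}$, compatibility shows that $a_i/q$, $a_j/q$ and $-1$ are all nonzero squares modulo $q$. Hence some integer $s$ satisfies $a_i/q+s^2a_j/q\equiv0\pmod q$. Attach to this prime and pair the vector
\[
 g=\frac{f_i+sf_j}{q},
\]
and let $\Lambda$ be generated by $L$ and all such vectors.

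We check that the inner products in $\Lambda$ are integers. The choice of $s$ gives $g\cdot g=(a_i+s^2a_j)/q^2\in\Z$. Since $q$ divides $a_i$ and $a_j$, we also have $g\cdot f_\ell\in\Z$ for every $\ell$. Two different vectors attached to the same prime involve disjoint indices and are orthogonal. For vectors attached to different primes $q$ and $q'$, each common index $\ell$ contributes an integer multiple of $a_\ell/(qq')$. This is an integer because both primes divide $a_\ell$.

The $k_q$ vectors attached to $q$ have order $q$ modulo $L$ and involve disjoint indices. They therefore generate a subgroup of $\Lambda/L$ of order $q^{k_q}$. These orders are coprime for different primes, so
\[
 [\Lambda:L]=\prod_q q^{k_q}=\sqrt{a_1\cdots a_d}.
\]
The right-hand side is the covolume of $L$. Thus $\Lambda$ has covolume one and is unimodular.
\end{proof}

For example, the compatible primes $5$ and $29$ give the orthogonal vectors $(-4,2,3)$, $(1,2,0)$ and $(-6,3,-10)$, with squared lengths $29$, $5$ and $5\cdot29$. In dimension three, the proof below uses this pattern with two primes of order $n^{2/3}$.

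\begin{proof}[Proof of Theorem~\ref{thm:main}]
Implied constants in this proof depend only on $d$. Let $r$ be the largest odd integer at most $d$, write $\delta=\delta_d$, and set
\[
 \gamma_1=2-2^{r-1}\delta,\qquad \gamma_j=2^{r-j}\delta\quad(2\le j\le r).
\]
These numbers are positive, since $\gamma_1=1$ for even $d$ and $\gamma_1>1/2$ for odd $d$. Summing a geometric series gives
\begin{equation}\label{eq:sums}
 \gamma_1+\cdots+\gamma_{j-1}=2-2\gamma_j\quad(2\le j\le r),
 \qquad
 \gamma_1+\cdots+\gamma_r=2-\delta.
\end{equation}

Let $t$ be large. Lemma~\ref{lem:primes} gives distinct compatible primes $q_1,\ldots,q_{r-1}$ with $t^{\gamma_j}\le q_j\le2t^{\gamma_j}$. Put
\[
 a_j=q_1\cdots q_{j-1}\quad(2\le j\le r),\qquad P=q_2q_4\cdots q_{r-1}.
\]
The prime $q_j$ divides exactly $r-j$ of the numbers $a_2,\ldots,a_r$, and $r-j$ is odd precisely when $j$ is even. Hence $Pa_2\cdots a_r$ is a square. If $d$ is odd, set $a_1=P$. If $d$ is even, so that $d=r+1$, set $a_1=1$ and $a_d=P$. In both cases Lemma~\ref{lem:frame} supplies pairwise orthogonal $e_1,\ldots,e_d\in\Z^d$ with $\lVert e_j\rVert_2^2=K_d^2a_j$. We use only the first $r$ of them.

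We claim that
\begin{equation}\label{eq:lengths}
 \lVert e_j\rVert_2\ll t^{1-\gamma_j}\qquad(1\le j\le r).
\end{equation}
For $j\ge2$ this follows from \eqref{eq:sums}. For $j=1$ and even $d$, it holds because $a_1=1$ and $\gamma_1=1$. For $j=1$ and odd $d$, we have $a_1=P$, and the value $\delta=3/(2^r+1)$ gives
\[
 \gamma_2+\gamma_4+\cdots+\gamma_{r-1}=\frac{2^r-2}{3}\,\delta=2^r\delta-2=2-2\gamma_1.
\]
This proves \eqref{eq:lengths}.

For $j<r$, take $X_j\subset I_{q_j}$ from Lemma~\ref{lem:residues}. Let $X_r$ be a progression-free subset of $I_{\lceil t^{\gamma_r}\rceil}$ of the size given by Behrend's theorem. For every $j<r$, the prime $q_j$ divides $a_{j+1},\ldots,a_r$ and does not divide $a_j$. Lemma~\ref{lem:product} therefore gives an isosceles-free set $A\subset\Z^d$, and by \eqref{eq:sums},
\[
 |A|=|X_1|\cdots|X_r|\ge t^{2-\delta}\exp\bigl(-O(\sqrt{\log t})\bigr).
\]

Every element of $X_j$ lies between $0$ and $2t^{\gamma_j}$. By \eqref{eq:lengths}, all points of $A$ lie within distance $Dt$ of the origin, for a constant $D\ge1$ depending only on $d$. For large $n$, take $t=n/(4D)$. An integer translate of $A$ then lies in $I_n^d$ and has the required size. Increasing $C_d$ handles the remaining $n\ge2$, and the case $n=1$ is immediate.
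\end{proof}

\section{Thin boxes}
\label{sec:thin}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
A single point suffices for bounded $n$ if $c_\varepsilon$ is small, so assume that $n$ is large. Put $K=\sqrt n/4$. We first find an even integer $k\in[K,2K]$ for which $k^2+1$ is squarefree. This is a simple case of a theorem of Estermann~\cite{estermann}, and we include the argument.

The interval contains at least $K/2-1$ even integers. If $p^2$ divides $k^2+1$ for one of them, then $p\equiv1\pmod4$ and $p\le2K+1$. For each such $p$, the even solutions occupy two residue classes modulo $2p^2$. The number of unsuitable $k$ is therefore at most
\[
 \sum_{5\le p\le2K+1}2\left(\frac{K}{2p^2}+1\right)\le\frac K4+O\!\left(\frac{K}{\log K}\right),
\]
and a suitable $k$ exists.

Set $q=k^2+1$. Then $q$ is odd and squarefree, and $n/16\le q\le n$. The vectors
\[
 e_1=(1,0,0),\qquad e_2=(0,k,1)
\]
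are orthogonal, with squared lengths $1$ and $q$. Take $X_1\subset I_q$ from Lemma~\ref{lem:residues}, and take a progression-free set $X_2\subset I_h$ from Behrend's theorem. By Lemma~\ref{lem:product}, the planar set
\[
 A=\{(x,ky,y):x\in X_1,\ y\in X_2\}
\]
is isosceles-free. It lies in $I_n^2\times I_h$ because $q\le n$ and $kh\le n/2$. Since $\omega(q)=o(\log q)$, we have $|X_1|\ge n^{1-o(1)}$. Also $|X_2|\ge h\exp(-C\sqrt{\log n})$. Hence $|A|\ge hn^{1-o(1)}$, uniformly in $h$.
\end{proof}

\section{Limits of the construction}
\label{sec:limits}

In the square grid, orthogonal products cannot give more than $O(n)$ points. Two nonzero orthogonal vectors in $\Z^2$ have the form $e_1=sw$ and $e_2=s'w^\perp$, where $s,s'$ are nonzero integers, $w$ is a primitive vector, and $w^\perp$ is its quarter-turn. Suppose that a translate of $\{xe_1+ye_2:x\in X,\ y\in Y\}$ lies in $I_n^2$, with $X,Y\subset\Z$. The integers $sx+s'y$ then take $O(n)$ values. If $|X||Y|$ exceeds that number, there are $x,x'\in X$ and $y,y'\in Y$ with $s(x-x')=s'(y'-y)\ne0$. The points with coordinates $(x',y')$, $(x,y')$ and $(x',y)$ form an isosceles right triangle.

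In higher dimensions, the descent in Lemma~\ref{lem:product} shows that $\sum a_jx_j^2$ is injective on nonnegative integer vectors with $x_j<q_j/2$ for $j<r$, when the $q_j$ are prime. The following proposition shows that no box with this injectivity property can lower $\delta_d$ by more than a factor of two.

\begin{proposition}\label{prop:limit}
Let $a_1,\ldots,a_d$ and $N_1,\ldots,N_d$ be positive integers with $a_jN_j^2\le n^2$ for every $j$. If $\sum a_jx_j^2$ is injective on $I_{N_1}\times\cdots\times I_{N_d}$, then $N_1\cdots N_d\ll_d n^{2-2^{1-d}}$.
\end{proposition}

\begin{proof}
The exponent increases with $d$, so we may discard indices with $N_j=1$ and assume that $N_1\ge\cdots\ge N_d\ge2$. Fix $j$, and suppose that $\sum_{i\le j}a_iw_i=0$ for integers $w_i$ with $|w_i|\le N_i-2$. The vectors with entries $|w_i+1|$ and $|w_i-1|$, padded with zeros, lie in the box. They give the same value of the quadratic form because $(w_i+1)^2-(w_i-1)^2=4w_i$. They must therefore coincide, which forces every $w_i$ to be zero.

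It follows that $\sum_{i\le j}a_ix_i$ is injective on $I_{N_1-1}\times\cdots\times I_{N_j-1}$. Its values are nonnegative integers smaller than $\sum_{i\le j}a_iN_i\le dn^2/N_j$. Writing $V_j=N_1\cdots N_j$ and $V_0=1$, we obtain $V_jN_j\ll_d n^2$, or equivalently $V_j\ll_d n\sqrt{V_{j-1}}$. Induction gives $V_j\ll_d n^{2-2^{1-j}}$.
\end{proof}

The proposition concerns only these boxes. For arbitrary isosceles-free sets in a fixed dimension $d\ge3$, we do not know whether $F_d(n)\ll n^{2-c}$ for some $c>0$.

\end{document}
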